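\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand{\qed}{\hfill$\diamond$\par\vspace{2mm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\mathop{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Out-colourings in Hereditary Classes of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf $\mathbf{k}$-splitting} of a digraph is a partition of its
vertices into two sets, each containing at least $k$ out-neighbours of
every vertex. Alon, Bang-Jensen and Bessy proved that minimum
out-degree $2k+O(\sqrt k)$ forces a $k$-splitting in tournaments,
whereas no bound suffices in general, and they asked for further
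classes of digraphs that can be split. We determine all hereditary
classes of graphs whose orientations have this property. There is only
one obstruction: an independent set whose vertices all have many
neighbours in a set which is no larger. If a class contains such
configurations of arbitrarily large degree, then no bound on the
minimum out-degree forces even a colouring with $r$ colours and no
monochromatic out-neighbourhood, for any $r$. Otherwise minimum
out-degree $2k+O(\sqrt k)$ forces a balanced $k$-splitting, and the
error term has the right order unless the class has bounded
degeneracy. We also settle all classes of oriented graphs defined by
one forbidden induced subdigraph $H$: large minimum out-degree forces a
$k$-splitting precisely when $H$ has no arcs, is an in-star, or is the
directed path on three vertices.
\end{abstract}

\section{Introduction}

An {\bf $\mathbf{r}$-out-colouring} of a digraph is a colouring of its
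vertices with $r$ colours in which no out-neighbourhood is
monochromatic. A {\bf $\mathbf{k}$-splitting} is a partition
$(V_1,V_2)$ of the vertex set such that each vertex has at least $k$
out-neighbours in $V_1$ and at least $k$ in $V_2$. Thus a $1$-splitting
is a $2$-out-colouring. A $k$-splitting solves two well-known partition
problems at once: both parts induce minimum out-degree at least $k$, as
in the problem of Stiebitz and Alon (see \cite{alonSplit,CPS}), and so
does the bipartite digraph between the parts.

Large minimum out-degree does not force such a partition. Thomassen's
digraphs without even cycles \cite{thomassen} show this, and Alon,
Bang-Jensen and Bessy \cite{ABB} found bipartite tournaments of
arbitrarily large minimum out-degree with no $r$-out-colouring. On the
positive side they proved that every semicomplete digraph of minimum
out-degree at least $2k+O(\sqrt k)$ has a balanced $k$-splitting, and
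that the order of the error term is correct. They observed that their
probabilistic argument extends to oriented graphs of bounded
independence number. Related results for tournaments and for digraphs
of bounded in-degree were obtained independently by Yang, Bai, Wang and
Wu \cite{YBWW}. The authors of \cite{ABB} asked for more classes of
oriented graphs that can be split.

The classes studied in \cite{ABB} are hereditary and are defined by
their underlying graphs. For $k$-splittings and out-colourings we answer
the question for all classes of this kind. Call an independent set $I$
together with a set $U$ a $c$-crowd if $|U|\le |I|$ and each vertex of
$I$ has at least $c$ neighbours in $U$. We show that a hereditary class
which contains $c$-crowds for every $c$ behaves as badly as the
bipartite tournaments. Every other hereditary class either has bounded
degeneracy, so that the question is vacuous, or has the same threshold
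$2k+\Theta(\sqrt k)$ as tournaments (the lower bound holding, as in
\cite{ABB}, for infinitely many $k$). Nothing lies in between. The
positive case includes all graphs without a large induced star, such as
line graphs and unit disk graphs. We also give a complete answer for
classes of oriented graphs which exclude one induced subdigraph.

The proof in \cite{ABB} relies on the fact that a tournament has only
$O(d)$ vertices of out-degree at most $d$, which makes Spencer's theorem
\cite{spencer} applicable. In our setting both the number of such
vertices and the in-degrees are unbounded. We first order the vertices
so that each out-neighbourhood breaks into pieces of geometrically
decreasing size, with a controlled number of pieces through each
vertex. We then balance all the pieces at once by a local version of
Spencer's theorem. We derive it from the method behind the recent
solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL}, in the
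elementary form due to Karingula and Lovett \cite{KL}.

Section~\ref{prelim} contains notation and the results we quote. In
Section~\ref{negative} we turn crowds into digraphs without
out-colourings, and in Section~\ref{positive} we split digraphs without
crowds. The two classification theorems are proved in
Section~\ref{classes}. Section~\ref{remarks} describes what our results
leave open.

\section{Terminology and preliminaries}\label{prelim}

Digraphs are finite and have no loops or parallel arcs. An {\bf
oriented graph} is a digraph with no $2$-cycle. We write $N^+(v)$ for
the out-neighbourhood of $v$ and $\delta^+(D)$ for the minimum
out-degree of $D$. A set of vertices is {\bf independent} if it spans no
arc. A class of graphs is {\bf hereditary} if it is closed under taking
induced subgraphs. It has {\bf bounded degeneracy} if the minimum
degrees of the subgraphs of its members are bounded. A partition
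$(V_1,V_2)$ is {\bf balanced} if $\bigl||V_1|-|V_2|\bigr|\le 1$. For
$f:V\to\RR$ and $F\subseteq V$ we put $f(F)=\sum_{u\in F}f(u)$.

An {\bf in-star} is an orientation of a star in which every arc enters
the centre. An oriented graph is {\bf $\mathbf{H}$-free} if it has no
induced subdigraph isomorphic to $H$. It is {\bf quasi-transitive} if it
has no induced directed path on three vertices. The {\bf composition}
$S[Q_1,\dots,Q_s]$ arises from a digraph $S$ on $\{1,\dots,s\}$ by
replacing each vertex $i$ by the digraph $Q_i$, and each arc $ij$ by all
arcs from $Q_i$ to $Q_j$.

Let $c$ be a positive integer. A {\bf $\mathbf{c}$-crowd} in a graph is
a pair $(I,U)$ of vertex sets such that $I$ is non-empty and
independent, $|U|\le |I|$, and every vertex of $I$ has at least $c$
neighbours in $U$. In a digraph we require $c$ out-neighbours instead.
We may always assume $U\cap I=\emptyset$. A class of graphs is {\bf
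crowded} if for every $c$ some member contains a $c$-crowd, and {\bf
uncrowded} otherwise. If the underlying graph of $D$ has no $c$-crowd,
then neither has $D$.

\begin{proposition}\label{stars}
A graph with no induced $K_{1,s}$ has no $s$-crowd. The same holds for
an oriented graph with no induced in-star with $s$ leaves.
\end{proposition}

\pf In an $s$-crowd there are at least $s|I|\ge s|U|$ edges or arcs from
$I$ to $U$, so some vertex of $U$ receives at least $s$ of them. \qed

We use the following consequence of Chebyshev's inequality twice.
\begin{equation}\label{cheb}
\mbox{If $X$ is binomial with mean $2m$ and $m\ge 4$, then
$\Pr(X\ge m)\ge 1/2$.}
\end{equation}
We also need Pr\'ekopa's theorem \cite{prekopa} that marginals of
log-concave functions are log-concave, and the next three results.

\begin{theorem}[Alon, Bang-Jensen and Bessy]\cite{ABB}\label{paley}
There is a constant $\gamma>0$ such that for infinitely many $k$ some
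tournament of minimum out-degree at least $2k+\gamma\sqrt k$ has no
$k$-splitting.
\end{theorem}

\begin{theorem}[Kwan, Letzter, Sudakov and Tran]\cite{KLST}\label{klst}
For all $t$ and $c$ there is a $d$ such that every $K_t$-free graph of
minimum degree at least $d$ has an induced bipartite subgraph of minimum
degree at least $c$.
\end{theorem}

\begin{theorem}[Bang-Jensen and Huang]\cite{BH}\label{qt}
Let $D$ be a quasi-transitive oriented graph with at least two vertices.
If $D$ is strong, then $D=S[Q_1,\dots,Q_s]$ for a strong tournament $S$
with $s\ge 3$. If $D$ is not strong, then $D=T[Q_1,\dots,Q_s]$, where
$T$ is a transitive oriented graph and the $Q_i$ are the strong
components of $D$.
\end{theorem}

\section{Digraphs with no out-colouring}\label{negative}

\begin{theorem}\label{bad}
For all positive integers $k,r$ there is an integer $c$ with the
following property. Every graph containing a $c$-crowd has an induced
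subgraph with an orientation $D$ such that $\delta^+(D)\ge k$ and $D$
has no $r$-out-colouring.
\end{theorem}

\pf Put $m=rk+3$, $M=k+r2^m$ and $c=4mM+1$, and let $(I,U)$ be a
$c$-crowd with $U\cap I=\emptyset$. Call a pair $(I',U')$ with
$I'\subseteq I$ and $U'\subseteq U$ {\bf heavy} if $|I'|>M|U'|$ and each
vertex of $I'$ has at least $m$ neighbours in $U'$.

A heavy pair exists. Indeed, put each vertex of $U$ in $U'$
independently with probability $p=2m/c$, and let $I'$ consist of the
vertices of $I$ with at least $m$ neighbours in $U'$. By (\ref{cheb}),
$$
\mathbb{E}|I'|\ge |I|/2\ge |U|/2>Mp|U|=M\,\mathbb{E}|U'|.
$$

Choose a heavy pair with $|U'|$ minimum. Clearly $U'\ne\emptyset$. Every
non-empty $W\subseteq U'$ has more than $M|W|$ neighbours in $I'$, as
otherwise deleting $W$ and these neighbours would leave a heavy pair. By
Hall's theorem there are disjoint sets $P_u\subseteq I'$, $u\in U'$,
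each consisting of $k$ neighbours of $u$. Let $J$ be the set of
remaining vertices of $I'$. Then $|J|>r2^m|U'|$.

For each $v\in J$ fix $m$ of its neighbours in $U'$ and let $X_v$ be a
uniformly random $k$-subset of them, independently for different $v$.
Fix an $r$-colouring of $U'$. Among any $m$ vertices some $k$ have the
same colour, so $X_v$ is monochromatic with probability at least
$2^{-m}$. The probability that no $X_v$ is monochromatic is therefore at
most $e^{-r|U'|}<r^{-|U'|}$. Hence we can choose the sets $X_v$ so that
every $r$-colouring of $U'$ makes one of them monochromatic.

Orient the subgraph induced by $I'\cup U'$ as follows. For $v\in J$,
direct the edges between $v$ and $X_v$ away from $v$, and all other
edges at $v$ towards $v$. For $v\in P_u$, direct $uv$ towards $v$, and
the other edges at $v$, of which there are at least $m-1\ge k$, away
from $v$. Direct the edges inside $U'$ arbitrarily. As $I'$ is
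independent these rules are consistent. Every vertex has out-degree at
least $k$, and $N^+(v)=X_v$ for $v\in J$. \qed

The same argument explains why we consider induced subdigraphs. For
classes closed under deleting arcs there is nothing to classify.

\begin{proposition}
For all $k,r$ there is a $c$ such that every digraph of minimum
out-degree at least $c$ has a spanning subdigraph of minimum out-degree
at least $k$ with no $r$-out-colouring.
\end{proposition}

\pf Use the constants above. The sampling step, applied with $I=U=V$
and with out-neighbours in place of neighbours, gives a heavy pair
$(I',U')$. Choose the sets $X_v$ as above for all $v\in I'$, and delete
all arcs leaving $v$ except those to $X_v$. \qed

\section{Splitting digraphs without crowds}\label{positive}

The main result of this section applies to arbitrary digraphs, with or
without $2$-cycles.

\begin{theorem}\label{good}
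There is an absolute constant $C$ such that the following holds for all
integers $k\ge 1$ and $c\ge 4$. Every digraph with no $c$-crowd and with
minimum out-degree at least
$$
2k+C\bigl(\sqrt{k\ln c}+c\bigr)
$$
has a balanced $k$-splitting.
\end{theorem}

We deduce it from a statement about set systems. Let $\FF$ be a finite
family of subsets of a finite set $V$, repetitions allowed. We call
$\FF$ {\bf $\mathbf{(a,c)}$-sparse} if for all integers $d\ge 1$ and
$j\ge c$ and all $U\subseteq V$,
\begin{equation}\label{sparse}
\bigl|\{F\in\FF:\ |F|\le d,\ |F\cap U|\ge j\}\bigr|\le \frac{a\,d\,|U|}{j}.
\end{equation}

\begin{theorem}\label{sets}
Let $a\ge 2$, let $c,\delta$ be positive integers, and put
$\Lambda=800\sqrt{\ln a}$. If $\FF$ is $(a,c)$-sparse and all its
members have size at least $\delta$, then there is a function
$f:V\to\{-1,1\}$ with $|f(V)|\le 1$ and
$$
|f(F)|\le c+\Lambda\,\frac{|F|}{\sqrt\delta}\qquad\mbox{for all }F\in\FF.
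$$
In particular, if $\delta\ge 2k+c+\Lambda\sqrt{2k+c}+\Lambda^2$, then
every $F\in\FF$ contains at least $k$ elements of each sign.
\end{theorem}

\subsection{Proofs}

The first lemma connects the two theorems. Its proof uses random
sampling in the manner of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{count}
If $c\ge 4$ and $D$ has no $c$-crowd, then the family of
out-neighbourhoods of $D$ is $(12c,c)$-sparse.
\end{lemma}

\pf Let $I$ be independent. Since there is no $c$-crowd, for every
vertex set $W$ at most $|W|$ vertices of $I$ have $c$ or more
out-neighbours in $W$. Fix $U$ and $j\ge c$, and let $N$ be the number
of vertices of $I$ with at least $j$ out-neighbours in $U$. We claim
that $N\le 4c|U|/j$. For $j\le 2c$ this follows from $N\le |U|$. For
$j>2c$ form $W$ by keeping each vertex of $U$ independently with
probability $2c/j$. By (\ref{cheb}) each of the $N$ vertices has at
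least $c$ out-neighbours in $W$ with probability at least $1/2$. Thus
$N/2\le\mathbb{E}|W|=2c|U|/j$, as claimed.

Any non-empty set of vertices of out-degree at most $d$ contains a
vertex with at most $2d$ neighbours in that set. Hence these vertices
can be partitioned into $2d+1\le 3d$ independent sets. Applying the
claim to each of them gives (\ref{sparse}) with $a=12c$. \qed

The next lemma is due to Karingula and Lovett \cite{KL}, following Guo,
Fang and Lu \cite{GFL}. We include its proof because we need it for
continuous distributions. Let $\Omega=\RR^n\times\{0,1\}^m$, with the
product of Lebesgue measure and counting measure. Vectors of $\RR^n$ are
identified with vectors of $\RR^{n+m}$ by appending zeros. A {\bf
density} is a measurable function $p:\Omega\to[0,\infty)$ with integral
$1$ and finite first moment. Its mean is denoted by
$\mu(p)\in\RR^{n+m}$. For $v\in\RR^n$ put
$$
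\Delta(p,v)=\frac12\int_\Omega |p(x+v)-p(x)|\,dx
=1-\int_\Omega\min\{p(x+v),p(x)\}\,dx .
$$

\begin{lemma}\label{shift}
Let $p$ be a density and let $v_1,\dots,v_N\in\RR^n$ satisfy
$\Delta(p,6v_i)\le 1/3$ for all $i$. Then there are signs
$\varepsilon_i\in\{-1,1\}$ such that
$$
\mu(p)+\sum_{i=1}^N\varepsilon_iv_i\in\conv\{x:p(x)>0\}.
$$
\end{lemma}

\pf We use induction on $N$, for all $m$ simultaneously. For $N=0$ this
is the standard fact that, in finite dimension, the mean of a
distribution concentrated on a convex set belongs to that set. Let
$N\ge 1$ and $w=3v_N$. Define a density $q$ on $\Omega\times\{0,1\}$ by
$$
q(x,0)=\tfrac12\max\{p(x+w),p(x-w)\},\qquad
q(x,1)=\tfrac12\min\{p(x+w),p(x-w)\}.
$$
Its mean is $(\mu(p),\beta)$, where
$\beta=\frac12(1-\Delta(p,2w))\ge\frac13$. For real numbers $s,t,s',t'$
we have
$$
|\max\{s,t\}-\max\{s',t'\}|+|\min\{s,t\}-\min\{s',t'\}|\le|s-s'|+|t-t'|,
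$$
so $\Delta(q,6v_i)\le\Delta(p,6v_i)$ for all $i$. By induction there are
signs such that, with $y=\mu(p)+\sum_{i<N}\varepsilon_iv_i$, the point
$(y,\beta)$ is a convex combination $\sum_j\lambda_j(x_j,b_j)$ of points
where $q$ is positive.

If $b_j=0$, then $p(x_j+s_jw)>0$ for some $s_j\in\{-1,1\}$. If $b_j=1$,
then $p$ is positive at both $x_j+w$ and $x_j-w$. Put
$A=\sum_{j:b_j=0}\lambda_js_j$, so that $|A|\le 1-\beta$. The points
with $b_j=1$ have total weight $\beta$, and therefore
$y+\tau w\in\conv\{x:p(x)>0\}$ for every $\tau\in[A-\beta,A+\beta]$.
This is a closed subinterval of $[-1,1]$ of length at least $2/3$, so it
contains $1/3$ or $-1/3$. For this $\tau$ we have $\tau w=\pm v_N$. \qed

We now prove the local version of Spencer's theorem. In \cite{GFL} the
Koml\'os problem is solved with a product of squared cosines on a cube.
We multiply a Gaussian by cosine cut-offs instead. The gain is the
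exponential factor in (\ref{local}), which discounts any constraint that
a random signing is likely to satisfy. All norms are Euclidean.

\begin{lemma}\label{spencer}
Let $a_1,\dots,a_N$ be non-zero vectors in $\RR^n$ and let
$b_j\ge 40\|a_j\|$ for each $j$. Suppose that for every coordinate $u$,
\begin{equation}\label{local}
\sum_{j=1}^N\frac{a_{ju}^2}{b_j^2}\,
\exp\Bigl(-\frac{b_j^2}{1352\,\|a_j\|^2}\Bigr)\le 10^{-4}.
\end{equation}
Then some $\varepsilon\in\{-1,1\}^n$ satisfies
$|\langle a_j,\varepsilon\rangle|<b_j$ for all $j$.
\end{lemma}

\pf Define
$$
\varphi(x)=\begin{cases}
1&\mbox{if }|x|\le 1/2,\\
\cos^2\bigl(\pi(|x|-1/2)\bigr)&\mbox{if }1/2<|x|<1,\\
0&\mbox{if }|x|\ge 1.
\end{cases}
$$
This function is even, log-concave and continuously differentiable, and
$-(\ln\varphi)''=2\pi^2/\varphi$ on $Z=\{x:1/2<|x|<1\}$. Let $p$ be the
density on $\RR^n$ proportional to
$$
\exp\Bigl(-\frac{\|t\|^2}{2\cdot 13^2}\Bigr)\prod_{j=1}^N\varphi(Y_j),
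\qquad\mbox{where }Y_j=\frac{\langle a_j,t\rangle}{b_j}.
$$
It has mean zero, and it is positive exactly on the convex set where
$|Y_j|<1$ for all $j$. By Lemma~\ref{shift} it suffices to show that
$\Delta(p,6e_u)\le 1/3$ for every coordinate vector $e_u$. Put
$J_u=\mathbb{E}_p[(\partial_u\ln p)^2]$. By the Cauchy--Schwarz
inequality,
$$
\Delta(p,6e_u)\le 3\int|\partial_up|\le 3\sqrt{J_u},
$$
so it is enough to prove $J_u\le 1/81$.

On a line parallel to $e_u$ the function $p$ is positive on an open
interval, and $\partial_up$ tends to zero at both ends of this interval.
Integration by parts along these lines gives
\begin{equation}\label{fisher}
J_u=\mathbb{E}_p[-\partial_u^2\ln p]
=\frac1{169}+2\pi^2\sum_{j=1}^N\frac{a_{ju}^2}{b_j^2}\,
\mathbb{E}_p\Bigl[\frac{{\bf 1}_{\{Y_j\in Z\}}}{\varphi(Y_j)}\Bigr].
\end{equation}
Let $p_j$ be the density defined like $p$ but without the factor
$\varphi(Y_j)$. The last expectation in (\ref{fisher}) equals
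\begin{equation}\label{ratio}
\frac{\Pr_{p_j}(Y_j\in Z)}{\mathbb{E}_{p_j}[\varphi(Y_j)]}
\le\frac{\Pr_{p_j}(|Y_j|>1/2)}{\Pr_{p_j}(|Y_j|\le 1/2)}.
\end{equation}
Integrate $p_j$ over the directions orthogonal to $a_j$. This shows that
the density of $Y_j$ under $p_j$ is that of a centred normal variable
$G$ with standard deviation $13\|a_j\|/b_j$, multiplied by an even
function $h$. By Pr\'ekopa's theorem $h$ is log-concave, and hence it is
non-increasing on $[0,\infty)$. So the right side of (\ref{ratio}) is at
most $\theta_j/(1-\theta_j)$, where
$$
\theta_j=\Pr(|G|>1/2)\le\exp\Bigl(-\frac{b_j^2}{1352\,\|a_j\|^2}\Bigr)<\frac12 .
$$
Now (\ref{local}) and (\ref{fisher}) give
$J_u\le 1/169+4\pi^2\cdot 10^{-4}<1/81$. \qed

The last ingredient is an ordering of the ground set. Removing at each
step an element that lies in few small traces is an idea familiar from
Varadarajan's work on weighted set cover \cite{varadarajan}. Given a
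linear order of $V$ and $u\in F$, let $\rho_F(u)\in\{1,\dots,|F|\}$ be
the position of $u$ within $F$.

\begin{lemma}\label{order}
If $\FF$ is $(a,c)$-sparse and all its members have size at least
$\delta$, then $V$ has a linear order such that for every $u\in V$,
$$
\sum_{F\ni u,\ \rho_F(u)\ge c}\frac{\delta\,\rho_F(u)}{|F|^3}\le 16a .
$$
\end{lemma}

\pf Fix a non-empty $U\subseteq V$ and write $x_F=|F\cap U|$. For
$x\ge c$ we have $x^2=c^2+\sum_{j=c+1}^x(2j-1)$. Hence (\ref{sparse})
gives, for $d\ge c$,
$$
\sum_{|F|\le d,\ x_F\ge c}x_F^2\le a\,d\,|U|\bigl(c+2(d-c)\bigr)\le 2a\,d^2|U|.
$$
For $d<c$ the sum is empty. Group the sets according to the integer
$m\ge 1$ with $2^{m-1}\delta\le|F|<2^m\delta$. We obtain
$$
\sum_{u\in U}\ \sum_{F\ni u,\ x_F\ge c}\frac{\delta\,x_F}{|F|^3}
=\sum_{x_F\ge c}\frac{\delta\,x_F^2}{|F|^3}
\le\sum_{m\ge 1}\frac{2a(2^m\delta)^2|U|\,\delta}{(2^{m-1}\delta)^3}
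=16a|U|.
$$
So for some $u\in U$ the inner sum on the left is at most $16a$. Place
this $u$ last in $U$, so that $\rho_F(u)=x_F$ whenever $u\in F$.
Starting from $U=V$ and repeating with $U-u$ produces the order. \qed

\noindent{\bf Proof of Theorem \ref{sets}:} Take the order from
Lemma~\ref{order}. For $F\in\FF$ and $i\ge 0$ let
$$
F_i=\{u\in F:\ \rho_F(u)\ge c,\ \ 2^{-i-1}|F|<\rho_F(u)\le 2^{-i}|F|\}.
$$
These sets partition $F$ apart from fewer than $c$ elements, and
$|F_i|\le 2^{-i}|F|$.

As in \cite{ABB}, we obtain balance by pairing. Add a dummy element to
$V$ if $|V|$ is odd, and partition $V$ into ordered pairs $e=(x,y)$.
Signs $\varepsilon_e$ define $f$ by $f(x)=\varepsilon_e$ and
$f(y)=-\varepsilon_e$, and then $|f(V)|\le 1$ after the dummy is
removed. We have $f(F_i)=\langle a_{F,i},\varepsilon\rangle$, where the
coordinate of $a_{F,i}$ at $(x,y)$ is
${\bf 1}_{F_i}(x)-{\bf 1}_{F_i}(y)$. Discard the zero vectors, and put
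$$
\lambda=120\sqrt{\ln a},\qquad b_{F,i}=\lambda\,2^{-i/4}\,\frac{|F|}{\sqrt\delta}.
$$

We check the hypotheses of Lemma~\ref{spencer}. Write $z=2^{i/2}\ge 1$.
Since $\|a_{F,i}\|^2\le 2^{-i}|F|$ and $|F|\ge\delta$, we have
$b_{F,i}^2/\|a_{F,i}\|^2\ge\lambda^2z$. As $\lambda^2>9000$, this gives
$b_{F,i}\ge 40\|a_{F,i}\|$. For $u\in F_i$ the inequality
$\rho_F(u)>2^{-i-1}|F|$ yields
$$
\frac1{b_{F,i}^2}=\frac{z\,\delta}{\lambda^2|F|^2}
\le\frac{2z^3}{\lambda^2}\cdot\frac{\delta\,\rho_F(u)}{|F|^3}.
$$
The function $z^3e^{-\lambda^2z/1352}$ is decreasing for $z\ge 1$, and
its value at $z=1$ is at most $a^{-10}$. A pair $(x,y)$ has a non-zero
coordinate in $a_{F,i}$ only if $x$ or $y$ lies in $F_i$. By
Lemma~\ref{order}, the sum in (\ref{local}) is therefore at most
$$
2\cdot\frac{2a^{-10}}{\lambda^2}\cdot 16a=\frac{64}{a^9\lambda^2}<10^{-4}.
$$
Lemma~\ref{spencer} now provides signs with $|f(F_i)|\le b_{F,i}$ for
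all $F$ and $i$. Consequently
$$
|f(F)|\le c+\frac{\lambda}{1-2^{-1/4}}\cdot\frac{|F|}{\sqrt\delta}
\le c+\Lambda\,\frac{|F|}{\sqrt\delta}.
$$

For the last assertion put $m=2k+c$ and assume
$\delta\ge m+\Lambda\sqrt m+\Lambda^2$. Then
$\delta-\Lambda\sqrt\delta\ge m$. This is immediate from the assumption
if $\sqrt\delta\le\sqrt m+\Lambda$, and otherwise it follows from
$\sqrt\delta(\sqrt\delta-\Lambda)>m$. Hence
$$
|F|-|f(F)|\ge|F|\bigl(1-\Lambda/\sqrt\delta\bigr)-c
\ge\delta-\Lambda\sqrt\delta-c\ge 2k,
$$
so each sign occurs at least $k$ times in $F$. \qed

\noindent{\bf Proof of Theorem \ref{good}:} By Lemma~\ref{count} we may
apply Theorem~\ref{sets} to the out-neighbourhoods, with $a=12c$ and
$\delta$ equal to the minimum out-degree. Here $\Lambda=O(\sqrt{\ln c})$,
so $c+\Lambda\sqrt{2k+c}+\Lambda^2=O(\sqrt{k\ln c}+c)$. Take
$V_1=f^{-1}(1)$ and $V_2=f^{-1}(-1)$. \qed

\subsection{Consequences of our methods}

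In-degrees can be handled together with out-degrees.

\begin{corollary}
For every $c$ there is a constant $C'$ such that the following holds.
Suppose that the underlying graph of $D$ has no $c$-crowd, and that all
in- and out-degrees of $D$ are at least $2k+C'\sqrt k$. Then $D$ has a
balanced partition into two sets, each containing at least $k$
in-neighbours and at least $k$ out-neighbours of every vertex.
\end{corollary}

\pf We may assume $c\ge 4$. Lemma~\ref{count}, applied to $D$ and to its
converse, shows that the in- and out-neighbourhoods together form a
$(24c,c)$-sparse family. Apply Theorem~\ref{sets}. \qed

A {\bf majority colouring} is a vertex colouring in which each vertex
shares its colour with at most half of its out-neighbours. Kreutzer,
Oum, Seymour, van der Zypen and Wood \cite{KOSZW} conjectured that three
colours always suffice. Our method gives the following special case.

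\begin{corollary}\label{majority}
For every $c$ there is a $d$ such that every digraph with no $c$-crowd
and minimum out-degree at least $d$ has a majority $3$-colouring.
\end{corollary}

\pf If the members of an $(a,c)$-sparse family are large enough,
Theorem~\ref{sets} splits the ground set so that each half contains
between $0.49|F|$ and $0.51|F|$ elements of every member $F$. The traces
of the family on either half form a $(3a,c)$-sparse family. Starting
with the out-neighbourhoods and splitting three times, we get eight
parts, each containing at most a fraction $0.51^3<1/6$ of every
out-neighbourhood. Merge them into colour classes consisting of three,
three and two parts. \qed

\section{Out-colourings in hereditary classes}\label{classes}

\subsection{Classes defined by the underlying graph}

\begin{theorem}\label{tri}
Every hereditary class $\GG$ of graphs satisfies exactly one of the
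following.
\begin{enumerate}
\item $\GG$ has bounded degeneracy. In this case the digraphs with
underlying graph in $\GG$ have bounded minimum out-degree.
\item $\GG$ is uncrowded and contains all complete graphs. In this case
there is a constant $C_\GG$ such that every digraph with underlying
graph in $\GG$ and minimum out-degree at least $2k+C_\GG\sqrt k$ has a
balanced $k$-splitting. This is best possible up to the value of
$C_\GG$.
\item $\GG$ is crowded. In this case, for all $k$ and $r$, some member
of $\GG$ has an orientation with minimum out-degree at least $k$ and no
$r$-out-colouring.
\end{enumerate}
\end{theorem}

\pf A $c$-crowd spans a subgraph of average degree at least $c$. So a
class of bounded degeneracy is uncrowded, and it clearly omits some
complete graph. Thus the three cases are mutually exclusive.

Suppose that no member of $\GG$ has a $c$-crowd and that
$K_t\notin\GG$. Then all members are $K_t$-free. An induced bipartite
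subgraph of minimum degree at least $c$ gives a $c$-crowd, with its
larger side as $I$. By Theorem~\ref{klst} the members of $\GG$ therefore
have bounded minimum degree. Since $\GG$ is hereditary, it has bounded
degeneracy. So one of the three cases holds.

The conclusion in the first case is clear. In the second case it follows
from Theorems~\ref{good} and~\ref{paley}, and in the third from
Theorem~\ref{bad}. \qed

In particular, for these classes, if large minimum out-degree forces an
out-colouring with some fixed number of colours, then it forces a
balanced $k$-splitting for every $k$.

\subsection{One forbidden induced subdigraph}

\begin{theorem}\label{H}
Let $H$ be an oriented graph.
\begin{enumerate}
\item If $H$ has no arcs or is an in-star, then minimum out-degree
$2k+O_H(\sqrt k)$ forces a balanced $k$-splitting in $H$-free oriented
graphs.
\item If $H$ is the directed path on three vertices, then minimum
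out-degree $O(k^2)$ forces a $k$-splitting in $H$-free oriented graphs.
\item In all other cases, for all $k$ and $r$, there is an $H$-free
oriented graph with minimum out-degree at least $k$ and no
$r$-out-colouring.
\end{enumerate}
\end{theorem}

We first treat the second case. Fix $k$. By Theorem~\ref{sets} there is
an integer $L=O(k)$ such that the ground set of any $(3,1)$-sparse
family of sets of size at least $L$ can be coloured red and blue with at
least $k$ elements of each colour in every member.

\begin{lemma}\label{quasi}
Let $0\le p,q\le k$ and let $D$ be a quasi-transitive oriented graph
with $\delta^+(D)\ge(2k+1+p+q)L$. Then $D$ has a red-blue colouring with
at least $k$ vertices of each colour, in which every vertex has at least
$p$ red and at least $q$ blue out-neighbours.
\end{lemma}

\pf We use induction on the order of $D$. If $p=q=0$ the claim is clear,
since $D$ has more than $2k$ vertices. By symmetry assume $p>0$, and
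apply Theorem~\ref{qt}.

If $D$ is not strong, colour each terminal strong component by
induction, and colour the rest arbitrarily. Every vertex outside these
components dominates the whole of one of them, so it has at least $k$
out-neighbours of each colour.

Now let $D=S[Q_1,\dots,Q_s]$ with $S$ a strong tournament. Let $O_i$ be
the set of vertices outside $Q_i$ that are dominated by $Q_i$. It is
non-empty. Suppose first that $|O_i|\ge L$ for all $i$. At most
$2d+1\le 3d$ vertices of $S$ have out-degree at most $d$, so at most
$3d$ of the sets $O_i$ have size at most $d$. Since $|O_i\cap U|\ge j$
implies $|U|\ge j$, these sets form a $(3,1)$-sparse family, and we are
done by the choice of $L$.

So assume $|O_1|<L$. Then $\delta^+(Q_1)\ge(2k+p+q)L$, and we colour
$Q_1$ by induction with parameters $p-1$ and $q$. Colour $O_1$ red. Each
vertex of $Q_1$ now has the required out-neighbours. So does each vertex
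of the remaining set $R$, because it dominates all of $Q_1$. A vertex of
$O_1$ has no out-neighbour in $Q_1$, and hence has at least $2kL$
out-neighbours in $R$. We can therefore greedily choose disjoint sets of
$2k$ out-neighbours in $R$, one for each vertex of $O_1$. Colour half of
each set red and half blue, and colour the rest of $R$ arbitrarily. \qed

\noindent{\bf Proof of Theorem \ref{H}:} In the first case an $H$-free
oriented graph has no induced in-star with $|V(H)|$ leaves, so
Proposition~\ref{stars} and Theorem~\ref{good} apply. The second case is
Lemma~\ref{quasi} with $p=q=k$. Now let $H$ be any other oriented graph.

Suppose that the underlying graph of $H$ contains a cycle. There are
$c$-regular bipartite graphs of arbitrarily large girth for every $c$.
So the graphs of girth greater than $|V(H)|$ form a crowded hereditary
class, and Theorem~\ref{bad} gives the required example. If the
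underlying graph of $H$ is a forest but not a star, then, as it has an
edge, it is not an induced subgraph of a complete bipartite graph. In
this case we apply Theorem~\ref{bad} to a large complete bipartite graph.

It remains to consider oriented stars. Let $U$ be a set of $2rk+1$
vertices. For each $k$-subset $X$ of $U$ take a new vertex $v_X$ with
$N^+(v_X)=X$. Whatever arcs we add with other tails, there will be no
$r$-out-colouring, since some $X$ is monochromatic.

If the centre of $H$ has at least two out-neighbours, put a regular
tournament on $U$. The resulting digraph has minimum out-degree $k$.
Every out-neighbourhood induces a tournament, so the digraph is
$H$-free.

Finally, suppose that the centre of $H$ has exactly one out-neighbour
and at least two in-neighbours. Keep $U$ independent and add disjoint
sets $Z_x$, $x\in U$, of $k$ new vertices each. Add all arcs from $x$ to
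$Z_x$, all arcs from $Z_x$ to the vertices $v_X$ with $x\in X$, and an
arbitrary tournament on $Z=\bigcup_{x\in U}Z_x$. This oriented graph has
minimum out-degree $k$. Consider the possible centres of an induced copy
of $H$.
\begin{itemize}
\item The in-neighbours of $v_X$ lie in $Z$, so they are pairwise
adjacent.
\item Every in-neighbour of $x\in U$ is adjacent to every out-neighbour
of $x$.
\item Two non-adjacent in-neighbours of $z\in Z_x$ must be $x$ and some
$z'\in Z$. Each out-neighbour of $z$ either lies in $Z$, and is adjacent
to $z'$, or is a vertex $v_X$ with $x\in X$, and is adjacent to $x$.
\end{itemize}
So there is no such copy. \qed

\section{Further remarks}\label{remarks}

The question in \cite{ABB} was stated for the weaker requirement that
each vertex have an out-neighbour in the part not containing it. Our
positive results apply to this requirement as well. Our negative results
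do not, since every bipartite digraph of positive minimum out-degree
meets it. The corresponding classification remains open.

We have not classified arbitrary hereditary classes of digraphs. The
proof of Theorem~\ref{bad} uses the freedom to choose the orientation,
and without this freedom crowds need not be an obstruction. For example,
blow-ups of a directed triangle are quasi-transitive and contain
$c$-crowds for every $c$. We do not know whether, in every hereditary
class of digraphs in which large minimum out-degree forces a
$2$-out-colouring, it also forces a $k$-splitting for each $k$. Nor do
we know whether the bound $O(k^2)$ in Theorem~\ref{H} can be replaced by
$2k+O(\sqrt k)$.

Finally, Corollary~\ref{majority} falls short of the conjecture in
\cite{KOSZW}, even for digraphs of large minimum out-degree. Its proof
makes every out-neighbourhood nearly balanced, and by Theorem~\ref{bad}
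this is impossible in crowded classes. There the colour of a vertex has
to be chosen in response to the colours of its out-neighbours.

\end{document}
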